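\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Higher Discrete Homotopy Groups of $\Delta(B_n)$]{The Higher Discrete Homotopy Groups of the Order Complex of $B_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barcelo and Smith computed the rank of the abelianized discrete fundamental group $A_1^{n-3}$ of the order complex of the Boolean lattice, and showed that $A_1^{n-k}$ is trivial for $k\geq 4$. Barcelo, Severs and White conjectured that in every degree $m$ the group $A_m^{n-k}$ is isomorphic to $\pi_m$ of the complement of the $k$-equal arrangement. Yamagata recently found a counterexample with $k=4$. We prove that the conjecture fails for every $k\geq 4$, by showing that all the groups $A_m^0$ are trivial when $n\geq 4$. We then determine $A_3^{n-k}$ for all $n\geq k\geq 4$. It is trivial for $k\geq 5$, and for $k=4$ it is free abelian of rank $\frac13 2^{n-7}(n^4-14n^3+83n^2-262n+384)-1$, the third Betti number of the complement of the $5$-equal arrangement. Finally, for every $k\geq4$ some group $A_m^{n-k}$ is infinite once $n\geq k^{3/2}$.
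\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In this paper we compute higher discrete homotopy groups of $\Delta(B_n)$, the order complex of the proper part of the Boolean lattice. We compare them with the homotopy groups of the complement of the $k$-equal arrangement,
$$M_{n,k}=\{x\in\mathbb{R}^n \mid \text{no $k$ coordinates of $x$ are equal}\}.$$
Most of the work is done on permutations written as words, and none of it requires a computer.

The discrete homotopy groups $A_m^q(\Delta)$ of a simplicial complex were developed in \cite{BKLW}. Babson and Bj\"orner independently proved that $A_1^{n-k}(\Delta(B_n))\cong\pi_1(M_{n,k})$; see \cite{BL}. For $k=3$, Barcelo and Smith \cite{BS} classified the hexagons of the permutahedron up to discrete homotopy and obtained
\begin{equation}\label{E:BS}
\rank A_1^{n-3}(\Delta(B_n))^{ab}=2^{n-3}(n^2-5n+8)-1,
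\end{equation}
in agreement with a formula of Bj\"orner and Welker \cite{BW}. For $k\geq 4$ they found that $A_1^{n-k}(\Delta(B_n))$ is trivial, so an analogue of (\ref{E:BS}) can only occur in a higher degree.

Barcelo, Severs and White \cite[Conjecture 6.2]{BSW} predicted the higher groups for every finite Coxeter complex. For the symmetric group their conjecture reads
\begin{equation}\label{E:conj}
A_m^{n-k}(\Delta(B_n))\cong \pi_m(M_{n,k})\qquad\text{for all } m.
\end{equation}
The closest work to ours is that of Yamagata \cite{Y}. He showed by a computer-assisted calculation that $A_2^{2}(\Delta(B_6))\otimes\mathbb{F}_2=0$, which contradicts (\ref{E:conj}) for $k=4$ and $n=6$.

Section \ref{S:Def} recalls the facts from discrete homotopy theory that we use, and Section \ref{S:Boolean} describes the graphs associated with $\Delta(B_n)$. In Section \ref{S:Crown} we prove our first main theorem, Theorem \ref{T:zero}:
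$$A_m^0(\Delta(B_n))=0\qquad\text{for all } m\geq 1 \text{ and all } n\geq 4.$$
Since $M_{k,k}\simeq S^{k-2}$, the conjecture (\ref{E:conj}) is false for \emph{every} $k\geq 4$. We deduce that for each such $k$ it fails for infinitely many $n$.

Sections \ref{S:Cubes} and \ref{S:Classes} treat degree three for all $n\geq k\geq 4$. The second main theorem, Theorem \ref{T:three}, says that $A_3^{n-k}(\Delta(B_n))=0$ for $k\geq5$, while
$$A_3^{n-4}(\Delta(B_n))\cong\pi_3(M_{n,5}).$$
Note that the arrangement on the right is the $5$-equal one. For $n\geq5$ this is the first nontrivial group with $k=4$, and both results of \cite{BS} carry over to it. Its generators are classified by the same rule as the hexagons, and
$$\rank A_3^{n-4}(\Delta(B_n))=\frac{2^{n-7}}{3}\,(n^4-14n^3+83n^2-262n+384)-1.$$
In Section \ref{S:Large} we show that nontrivial groups occur for every $k\geq 4$: there is an $m<k^{3/2}$ such that $A_m^{n-k}(\Delta(B_n))$ is infinite for all $n\geq k^{3/2}$.

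%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discrete Homotopy and Homology of Graphs}\label{S:Def}

We write $u\sim v$ if the vertices $u$ and $v$ are adjacent or equal. A \emph{graph map} is a map of vertices that preserves $\sim$. Two graph maps $f,g$ are \emph{adjacent} if $f(v)\sim g(v)$ for all $v$, and \emph{homotopic} if they are joined by a finite sequence of adjacent maps. A graph \emph{deformation retracts} onto a subgraph if its identity map is homotopic to a retraction onto that subgraph.

\begin{definition}
The group $A_m(\Gamma,v_0)$ consists of the graph maps from the grid $\Z^m$ to $\Gamma$ that equal $v_0$ outside a finite set, up to homotopy through such maps. For a simplicial complex $\Delta$, the vertices of $\Gamma^q_\Delta$ are the maximal simplices of dimension at least $q$, and two of them are adjacent when they share a $q$-face. We set $A^q_m(\Delta)=A_m(\Gamma^q_\Delta)$.
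\end{definition}

Let $Q_m$ be the graph of the cube $\{0,1\}^m$. An \emph{$m$-cube} of $\Gamma$ is a graph map $\sigma:Q_m\to\Gamma$, and a \emph{square} is a $2$-cube. Let $C_m(\Gamma)$ be the free abelian group on the $m$-cubes, modulo those that are independent of some coordinate. The boundary
$$\partial\sigma=\sum_{i=1}^m(-1)^i\,(\sigma|_{y_i=0}-\sigma|_{y_i=1})$$
defines the discrete homology $H_m(\Gamma)$ of \cite{BCW}. For adjacent $m$-cubes $\sigma$ and $\tau$, the \emph{prism} $[\sigma,\tau]$ is the $(m+1)$-cube equal to $\sigma$ on $y_1=0$ and to $\tau$ on $y_1=1$. If $f$ and $g$ are adjacent graph maps and $h(\sigma)=[f\sigma,g\sigma]$, then
\begin{equation}\label{E:prism}
\partial h+h\partial=g-f.
\end{equation}

We rely on two known theorems. The first is due to Carranza and Kapulkin; see \cite{BGJW} for the agreement of the different normalizations of cubical chains.

\begin{theorem}[\cite{CK}]\label{T:CK}
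There is a CW complex $N\Gamma$, functorial in $\Gamma$, with natural isomorphisms $A_m(\Gamma)\cong\pi_m(N\Gamma)$ and $H_m(\Gamma)\cong H_m(N\Gamma)$. Homotopic graph maps induce homotopic maps. If $\Gamma$ is finite, then $N\Gamma$ has finitely many cells in each dimension.
\end{theorem}

In particular, the integral and rational Hurewicz theorems hold for graphs.

\begin{theorem}[\cite{BW}]\label{T:BW}
For $k\geq3$, the space $M_{n,k}$ is $(k-3)$-connected. Its homology is free and vanishes in degrees not divisible by $k-2$, and
$$\rank H_{k-2}(M_{n,k})=\sum_{i=k}^n\binom ni\binom{i-1}{k-1}.$$
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Boolean Lattice}\label{S:Boolean}

A \emph{word} on a finite set $S$ of letters is an ordering $u=u_1\cdots u_n$ of $S$. Its \emph{prefixes} are the sets $\{u_1,\dots,u_i\}$, which form a maximal chain of subsets. Let $\delta(u,v)$ be the number of $i$ for which $u$ and $v$ have different prefixes of size $i$. Let $\Gamma_d(S)$ be the graph on the words with $u\sim v$ when $\delta(u,v)\leq d$, and write $\Gamma_d(n)$ if $S=\{1,\dots,n\}$. Then
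$$\Gamma^{n-k}_{\Delta(B_n)}=\Gamma_d(n),\qquad d=k-2.$$
From now on $k\geq4$, that is, $d\geq2$.

A \emph{face} of the permutahedron is an ordered partition $F=D_1|\cdots|D_r$ of the letters into \emph{blocks}. It has dimension $n-r$. Its prefixes are the sets $D_1\cup\dots\cup D_i$, and its vertices are the words having all of these prefixes. They induce a subgraph $\Gamma_d(F)$. For an edge or a cube $\sigma$, let $\spn\sigma$ be the smallest face containing all of its words. A block is \emph{large} if it has at least $d+2$ letters.

\begin{center}
\textbf{Properties of $\Gamma_d(n)$}
\end{center}

\begin{enumerate}
\item We have $\delta(u,v)=\dim\spn{u,v}$. So $\Gamma_d(F)$ is complete if $\dim F\leq d$, and $\spn e$ has no large block if $e$ is an edge.
\item Deleting a letter $x$ from a face preserves the dimension if $\{x\}$ is a block, and lowers it by one otherwise. So deleting letters does not increase $\delta$. On a face $F$, neither does moving $x$ to the end of its block of $F$.
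\item The faces whose blocks all have fewer than $j$ letters form a complex $\cP_{n,j}$ that is homotopy equivalent to $M_{n,j}$ \cite{SW}.
\item The graph $\Gamma_d(n)$ is connected and $A_1(\Gamma_d(n))$ is trivial \cite{BS,BSW}.
\end{enumerate}

Barcelo and Smith divide the permutahedron into levels according to the position of one letter. We move a letter through these levels. Fix a face $F$, a block $E$ of $F$, and a letter $x\in E$. The \emph{depth} of a word of $F$ is the number of letters of $E$ that come after $x$.

\begin{definition}
An edge $e$ of $\Gamma_d(F)$ \emph{stops $x$ on the right} if $\dim\spn e=d$, the set $\{x\}$ is a block of $\spn e$, and the common depth of the two ends of $e$ exceeds $d$. Stopping \emph{on the left} is the mirror image of this condition.
\end{definition}

Let $\Lambda$ be obtained from $\Gamma_d(F)$ by removing the edges that stop $x$ on the right. For a face $G\subseteq F$, let $\Lambda(G)$ be the subgraph of $\Lambda$ induced on $G$, and let $G_x$ be the face of $G$ on which $x$ is last in its block. For $t\geq0$, let $f_t$ move $x$ to the right until the depth is at most $t$.

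\begin{lemma}\label{L:push}
Let $G\subseteq F$ be a face, and let $\ell$ be the least depth of a word of $G$.
\begin{enumerate}
\item[(a)] If $t\geq\ell$, then $f_t(G)\subseteq G$. If $t<\ell$, then $f_t(G)\cup f_{t+1}(G)$ lies in a face obtained from $G$ by transferring $x$ to a later block contained in $E$.
\item[(b)] If $e$ is an edge of $\Lambda$, then $\Lambda(\spn e)$ is complete.
\item[(c)] For $t\geq d$ and for $t=0$, $f_t$ is a graph map from $\Lambda$ to itself.
\item[(d)] $\Lambda(G)$ deformation retracts onto $\Lambda(G_x)$. The latter is $\Gamma_d(G_x)$ if $\ell\leq d$, and $\Gamma_{d-1}(G_x)$ if $\ell>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is clear. If $t<\ell$, then $f_{t+1}$ puts $x$ just before, and $f_t$ just after, the $(t+1)$st letter from the end of $E\setminus\{x\}$. That letter belongs to the same block of $G$ for all words of $G$, and this block comes after the block of $x$.

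(b) Whether an edge $e'$ stops $x$ depends only on $\spn{e'}$. If $e'\subseteq\spn e$ stops $x$, then $\dim\spn{e'}=d$, so $\spn{e'}=\spn e$ and $e$ stops $x$.

(c) The case $t=0$ is Property (2). Let $t\geq d$, and apply (a) to $\spn e$ for an edge $e$ of $\Lambda$. In the first case of (a) we conclude by (b). In the second, all depths on $\spn e$ exceed $d$, so either $\dim\spn e<d$ or $\{x\}$ is not a block of $\spn e$. Transferring $x$ therefore gives a face of dimension at most $d$ in which $\{x\}$ is not a block. Any two words of such a face are adjacent in $\Lambda$.

(d) Starting from a large $t$, use the maps $\mathrm{id}=f_t,f_{t-1},\dots,f_{\max(d,\ell)},f_\ell$. They are graph maps of $\Lambda(G)$ by (a), (c) and, if $\ell<d$, Property (2). Consecutive maps differ by moving $x$ at most $d$ places, and an edge along which $x$ moves does not stop $x$. So they are adjacent. On $G_x$ the set $\{x\}$ is a block and the depth is $\ell$, which gives the last claim.
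\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Crown Graph}\label{S:Crown}

We first take $q=0$. In $\Gamma=\Gamma_{n-2}(n)$ two words are adjacent when they share a nonempty proper prefix. Reading letters modulo $n$, define the words
$$\alpha_a=(a,\ a+1,\ \dots,\ a-1),\qquad \omega_b=(b-1,\ b-2,\ \dots,\ b).$$
Thus $\alpha_a$ begins with $a$ and $\omega_b$ ends with $b$. If $a\neq b$, they share the prefix $\{a,a+1,\dots,b-1\}$. Let $K\subseteq\Gamma$ consist of these $2n$ words and the edges $\alpha_a\omega_b$ with $a\neq b$. This is the \emph{crown graph}, a complete bipartite graph minus a perfect matching.

The next proof treats the even and the odd points of the grid by two different rules. Ivanov and Xu \cite[Section 2]{IX} use that device to round continuous maps into square complexes.

\begin{theorem}\label{T:zero}
For all $n\geq4$ and $m\geq1$, the group $A^0_m(\Delta(B_n))$ is trivial.
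\end{theorem}

\begin{proof}
Let $f:\Z^m\to\Gamma$ be a graph map equal to $\alpha_1$ outside a finite set. Let $a(y)$ and $b(y)$ be the first and last letters of $f(y)$. If $y$ and $y'$ are neighbors, then $f(y)$ and $f(y')$ share a nonempty proper prefix. It contains $a(y)$ and omits $b(y')$, so
\begin{equation}\label{E:ab}
a(y)\neq b(y').
\end{equation}
Call $y$ even or odd according to the sum of its coordinates, and set
$$g(y)=\begin{cases}
\alpha_{a(y)} & \text{if $y$ is even},\\
\alpha_1 & \text{if $y$ is odd and $f=\alpha_1$ at $y$ and at all its neighbors},\\
\omega_{b(y)} & \text{for all other odd $y$}.
\end{cases}$$
Every edge of the grid joins an even point to an odd point. Either $g$ sends both to $\alpha_1$, or by (\ref{E:ab}) it sends them to the ends of an edge of $K$. So $g$ is a graph map into $K$, and it equals $\alpha_1$ outside a finite set. The words $f(y)$ and $g(y)$ have the same first letter or the same last letter, so $f$ and $g$ are adjacent. Hence $A_m(K)\to A_m(\Gamma)$ is onto.

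It remains to contract $K$. Define $r:K\to K$ by
$$r(\alpha_1)=\omega_2,\quad r(\alpha_a)=\omega_1\ \ (a\neq1),\qquad r(\omega_3)=\alpha_4,\quad r(\omega_b)=\alpha_3\ \ (b\neq3).$$
Each of $\omega_1,\omega_2$ is adjacent to each of $\alpha_3,\alpha_4$, so $r$ is a graph map. It is adjacent to the identity, and its image is a $4$-cycle. A $4$-cycle deformation retracts onto an edge and then onto a vertex. By Theorem \ref{T:CK}, $A_m(K)$ is trivial.
\end{proof}

To pass to larger $n$ we use a positivity property of the ranks.

\begin{lemma}\label{L:binom}
Fix $d,m\geq2$ and let $r(n)=\rank A_m(\Gamma_d(n))$. Then $r(n)=\sum_i c_i\binom ni$ for integers $c_i\geq0$, and $c_i=0$ for $i\leq d+2$.
\end{lemma}

\begin{proof}
By Property (4) and Theorem \ref{T:CK}, the space $V=A_m(\Gamma_d(n))\otimes\Q$ is finite dimensional, and graph maps act on it without reference to a base point. Let $\mu_x$ move the letter $x$ to the end of the word. It is an idempotent graph map, and $\mu_x\mu_y$ is adjacent to $\mu_y\mu_x$. So the $\mu_x$ are commuting projections of $V$. A product of $n-i$ distinct ones retracts $\Gamma_d(n)$ onto a copy of $\Gamma_d(i)$, and so has trace $r(i)$. Therefore
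$$c_n=\sum_i(-1)^{n-i}\binom ni r(i)$$
is the trace of the projection $\prod_x(1-\mu_x)$, and $c_n\geq0$. The formula for $r(n)$ follows by binomial inversion. Finally, $\Gamma_d(i)$ is complete for $i\leq d+1$, and $r(d+2)=0$ by Theorem \ref{T:zero}.
\end{proof}

\begin{corollary}\label{C:false}
Let $k\geq4$. The groups $A_{k-2}^{n-k}(\Delta(B_n))$ and $\pi_{k-2}(M_{n,k})$ have different ranks for $n=k$ and for infinitely many other $n$.
\end{corollary}

\begin{proof}
Take $m=d=k-2$ in Lemma \ref{L:binom}, and let $\varepsilon(n)=r(n)-\rank\pi_{k-2}(M_{n,k})$. Then $\varepsilon(k)=-1$. Suppose there is a largest $N$ with $\varepsilon(N)\neq0$. By Theorem \ref{T:BW}, for $i\geq N$,
$$c_i=\binom{i-1}{k-1}+(-1)^i\sum_{n\leq N}(-1)^n\varepsilon(n)\binom in.$$
The sum is a polynomial in $i$ of degree $N>k-1$. So some $c_i$ is negative, a contradiction.
\end{proof}

Let $\cP$ be the subcomplex of the permutahedron formed by the faces that have at most one large block, and no block with more than $d+2$ letters. It contains every face of dimension at most $d+1$.

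\begin{corollary}\label{C:acyclic}
If $F\in\cP$, then $\Gamma_d(F)$ has the homology of a point.
\end{corollary}

\begin{proof}
If the block of $x$ is not large, then no edge stops $x$, and $\Gamma_d(F)$ deformation retracts onto $\Gamma_d(F_x)$ by Lemma \ref{L:push}(d). Repeating this, we reach a vertex or a copy of $\Gamma_d(d+2)$. Now apply Theorem \ref{T:zero} and the Hurewicz theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Squares and Cubes}\label{S:Cubes}

We now show, in three steps, that the faces outside $\cP$ create no homology in degrees up to three. As in \cite{Y}, we filter the cubes $\sigma$ by the face $\spn\sigma$.

For a subcomplex $\cQ$ of the permutahedron, let $C(\cQ)\subseteq C(\Gamma_d(n))$ be spanned by the cubes with $\spn\sigma\in\cQ$. Let $C(\cQ;\Lambda)$ be spanned by those among them that are cubes of $\Lambda$. For a face $F$ put
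$$I(F)=C(F)/C(\partial F).$$
When the faces outside $\cP$ are added to $\cP$ one at a time, in order of dimension, the successive quotients of the chain complexes are the $I(F)$. We use the following standard form of the nerve theorem.

\begin{lemma}\label{L:nerve}
$ $
\begin{enumerate}
\item[(a)] There is a chain map $\Psi$ from the cellular chains of $\cP$ to $C(\cP)$, with $\Psi(G)\in C(G)$ for each face $G$, that induces $H_*(\cQ)\cong H_*(C(\cQ))$ for every subcomplex $\cQ\subseteq\cP$.
\item[(b)] If $\widetilde H_i(\Lambda(G))=0$ for all $i\leq2$ and all proper faces $G$ of $F$, then $H_2(C(\partial F;\Lambda))\cong H_2(\partial F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Send each vertex to itself and extend by induction on dimension, using Corollary \ref{C:acyclic}. For a single face both complexes have the homology of a point. The general case follows by induction from Mayer--Vietoris sequences and the five lemma.

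(b) Cover $\partial F$ by its facets. Their nonempty intersections are faces. In the Mayer--Vietoris spectral sequence of $C(\partial F;\Lambda)$, rows $1$ and $2$ therefore vanish, and row $0$ computes the homology of the nerve, which is that of $\partial F$.
\end{proof}

\begin{center}
\textbf{Step 1 \quad Reducing squares.}
\end{center}

A square $s$ is \emph{reduced} if each block of $\spn s$ is a block of $\spn e$ for some edge $e$ of $s$. In that case $\spn s$ has no large block.

\begin{lemma}\label{L:square}
If $s$ is not reduced, there is a $3$-cube $\beta(s)$ in $\spn s$ such that $s-\partial\beta(s)\in C(\partial\spn s)$. Each edge of $\beta(s)$ lies in $\spn e$ for some edge $e$ of $s$.
\end{lemma}

\begin{proof}
Let $D$ be a block of $\spn s$ that is split in all four faces $\spn e$, and let $L$ be the union of the earlier blocks. Consider the prefixes of the faces $\spn e$ that lie strictly between $L$ and $L\cup D$. Let $\mathcal U$ consist of those coming from one pair of opposite edges, and $\mathcal V$ of those coming from the other pair. Both families are nonempty. Each member of $\mathcal U$ is comparable with each member of $\mathcal V$, since the two edges involved share a word.

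We may assume that a maximal member $M$ of $\mathcal U\cup\mathcal V$ lies in $\mathcal V$. Then $A=\bigcup\mathcal U$ is contained in $M$, so $L\subsetneq A\subsetneq L\cup D$. A member of $\mathcal V$ either contains all members of $\mathcal U$ or is contained in one of them. Hence $A$ is comparable with every prefix of every $\spn e$.

At the corner $y$ of $Q_2$ where the edges $e$ and $e'$ meet, the set $A$ and the prefixes of $\spn e$ and $\spn{e'}$ form a chain. Choose a word $s'(y)$ having all of them as prefixes. For each edge $e$, the values of $s$ and $s'$ at its ends lie in $\spn e$, so they are pairwise adjacent or equal. Thus $\beta(s)=[s',s]$ is a cube. Its four side faces lie in the faces $\spn e\neq\spn s$, and all words of $s'$ have the prefix $A$.
\end{proof}

We fix the cubes $\beta(s)$ once and for all. By Lemma \ref{L:push}(b), whenever $s$ lies in one of the graphs $\Lambda$, or in its left-hand analogue, so does $\beta(s)$.

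\begin{proposition}\label{P:two}
If $F$ has a large block, then $H_i(I(F))=0$ for $i\leq2$. For every face $F$, we have $\widetilde H_i(\Gamma_d(F))=0$ for $i\leq2$.
\end{proposition}

\begin{proof}
If $F$ has a large block, then $I(F)$ is zero in degrees $0$ and $1$, and $\partial\beta(s)=s$ in $I(F)$ for every square with $\spn s=F$. This proves the first claim. It follows that for any $F$ the map $H_i(C(\cP\cap F))\to H_i(\Gamma_d(F))$ is onto for $i\leq2$. Since $\cP\cap F$ contains the $3$-skeleton of the polytope $F$, the second claim follows from Lemma \ref{L:nerve}(a).
\end{proof}

\begin{center}
\textbf{Step 2 \quad Cubes in which some letter can move.}
\end{center}

Let $F$ have a large block, and extend $\beta$ linearly to $I_2(F)$. For a $3$-cube $\sigma$ of $\Gamma_d(F)$ put $\bar\sigma=\sigma-\beta(\partial\sigma)$, where $\partial\sigma$ is taken in $I(F)$. Then $\bar\sigma$ is a cycle of $I(F)$, and the linear map $\sigma\mapsto\bar\sigma$ fixes every cycle of $I(F)$. So the classes $[\bar\sigma]$ generate $H_3(I(F))$.

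\begin{proposition}\label{P:move}
Suppose that $F\notin\cP$, or that $d=2$ and $F$ is the whole permutahedron on four letters. Let $E$ be a block of $F$ of greatest size and let $x\in E$. If no edge of $\sigma$ stops $x$ on the right, or no edge of $\sigma$ stops $x$ on the left, then $[\bar\sigma]=0$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $\sigma$ lies in $\Lambda$. Then $\bar\sigma$ is a chain of $\Lambda$ whose boundary lies in $C(\partial F;\Lambda)$.

\textbf{The case $d\geq3$.} By Lemma \ref{L:push}(d) and Proposition \ref{P:two}, applied to $d$ and to $d-1$, the hypothesis of Lemma \ref{L:nerve}(b) holds. As $\dim F\geq5$, we get $H_2(C(\partial F;\Lambda))=0$. So $\bar\sigma$ differs from a cycle of $\Lambda$ by a chain in $C(\partial F)$. By Lemma \ref{L:push}(d), this cycle is homologous to one in the proper face $F_x$.

\textbf{The case $d=2$.} Applying Lemma \ref{L:square} repeatedly, we change $\bar\sigma$ by an element of $C(\partial F;\Lambda)$ to get a chain $c$ whose boundary consists of reduced squares. Let $s$ be one of them and let $G=\spn s$. The blocks of $G$ have at most three letters. Moreover, no three-letter block of $G$ inside $E$ comes after the block of $x$, because the edge of $s$ having that block would stop $x$.

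Apply (\ref{E:prism}) along the sequence $\mathrm{id},\dots,f_3,f_2,f_0$. Since $f_0(c)$ lies in $F_x$, it is enough to show that each prism over $s$ lies in a proper face of $F$. By Lemma \ref{L:push}(a) and the previous paragraph, $[f_{t+1}s,f_ts]$ lies in a face with no large block. For the last prism $[f_2s,f_0s]$ there are three possibilities.
\begin{enumerate}
\item $F$ has a large block other than $E$. That block is split in $G$, and the $f_t$ do not affect it.
\item $|E|\geq5$. Let $D$ be the first block of $G$ inside $E$ that is different from $\{x\}$. If $|D\setminus\{x\}|\leq2$, then $x$ comes after $D\setminus\{x\}$ in all words of the prism, because they have depth at most $2$. If $|D\setminus\{x\}|=3$, then $x$ already comes after $D$ in $G$. In both cases the words of the prism share a prefix that splits $E$.
\item $F$ is the permutahedron on four letters. Here an edge $e$ such that $\dim\spn e=2$ and $\{x\}$ is a block of $\spn e$ has depth $0$ or $3$. So the proof of Lemma \ref{L:push}(c) applies to $f_1$ as well. Inserting $f_1$ in the sequence leaves only prisms of the form $[f_{t+1}s,f_ts]$. \qedhere
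\end{enumerate}
\end{proof}

\begin{center}
\textbf{Step 3 \quad Cubes in which no letter can move.}
\end{center}

For a set $S$ of four letters, call a $3$-cube $\sigma$ of $\Gamma_2(S)$ \emph{primitive} if $\delta=2$ on all twelve edges and $\spn\sigma$ is the whole permutahedron of $S$. We write $\sigma|_S$ for the result of deleting the letters outside $S$ from all words of a cube $\sigma$.

\begin{proposition}\label{P:stuck}
Let $E$ be a large block of $F$, and let $\sigma$ be a $3$-cube of $\Gamma_d(F)$. Suppose that every letter of $E$ is stopped on the right by some edge of $\sigma$, and on the left by some edge of $\sigma$. Then $d=2$, $|E|=4$, and $\sigma|_E$ is primitive.
\end{proposition}

\begin{proof}
We work with the words of $\sigma|_E$. Let $N=|E|$ and $z=N-1-d\geq1$. Call a letter \emph{early} at a vertex of $Q_3$ if it is among the first $d+1$ letters of the word there. The hypothesis gives, for every letter,
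\begin{enumerate}
\item[(i)] an edge of $Q_3$ at neither end of which it is early, and
\item[(ii)] an edge of $Q_3$ at both ends of which it is among the first $z$ letters.
\end{enumerate}
For an edge $e$ of $Q_3$, let $T_e\subseteq[1,N-1]$ be the set of sizes of the prefixes shared by its two words. Then $|T_e|\geq z$, so the sets
$$T_e^-=T_e\cap[1,d+1]\qquad\text{and}\qquad T_e^+=T_e\cap[z,N-1]$$
are nonempty. If $t\in T_e$, a letter among the first $t$ at one end of $e$ is among the first $t$ at the other end.

\textbf{The three edges at a vertex are ordered.} Let $e',e,e''$ be a path from a vertex $v$ to the antipodal vertex, and let $t'\in T^-_{e'}$, $t\in T^-_e$, $t''\in T^-_{e''}$. The first letter at $v$ is early at $v$ and at its three neighbors. If $t'\leq t\leq t''$, it is also early at the antipode. The three remaining vertices span no edge, which contradicts (i). Reversing the path also excludes $t'\geq t\geq t''$. So $t$ is strictly less than both $t'$ and $t''$, or strictly greater than both.

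Varying $t'$, we see that $T^-_{e'}$ lies entirely on one side of $t$. Any two edges with a common vertex can serve as $e'$ and $e$, in either order. Hence one of $T^-_{e'}$ and $T^-_e$ lies entirely below the other, and we can call the three edges at each vertex \emph{low}, \emph{middle} and \emph{high}.

We have also shown that $e'$ is below $e$ if and only if $e''$ is. So every edge has the same label at both ends. If $e$ is a middle edge, the low edges at its two ends are not parallel. A two-dimensional face of $Q_3$ containing $e$ therefore has one low and one high edge, and its fourth edge is a middle edge. We conclude that the middle edges are the four edges in one direction, say the vertical ones. The top and bottom faces alternate between low and high edges, and the low edges of the top face are not parallel to those of the bottom face.

By the mirror argument, the sets $T^+_e$ order the edges at each vertex in a second way, which has the same structure.

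\textbf{If $e$ is low or middle, then $T_e=T^-_e$.} Let $e_1,e_2,e_3$ be the low, middle and high edges at a vertex. Each element of $W=[1,d+1]\cup[z,N-1]$ is missing from at least two of the sets $T_{e_i}$, so $2|W|\leq3d$. Hence the two intervals overlap, $W=[1,N-1]$, and the three sets $T_{e_i}$ are disjoint.

Only $2z-2$ elements of $W$ lie outside $[z,d+1]$, so $T_{e_1}\cup T_{e_2}$ meets $[z,d+1]$. Therefore both $T_{e_2}$ and $T_{e_3}$ meet it. It follows that $e_2$ is below $e_3$ in the second order too, and that $T_{e_2}=T^-_{e_2}$. The second order is now $e_1,e_2,e_3$ if $T_{e_1}=T^-_{e_1}$, and $e_2,e_3,e_1$ otherwise. In neither case is $e_1$ in the middle. But the middle edges of the second order are all the edges in one direction, and both horizontal directions contain low edges. So they are the vertical edges, and $T_{e_1}=T^-_{e_1}$.

\textbf{Counting letters.} For a low edge $e$, let $A_e$ be the shared prefix of size $\max T_e\geq z$. Following middle and high edges, we see that a letter of $A_e$ is early at the six vertices not on the antipodal edge $\bar e$. By (i) it is early at neither end of $\bar e$. So the four sets $A_e$ are disjoint, and $N\geq4z$. On the other hand, (ii) gives $2N\leq8z$. Thus $N=4z$, and the sets $A_e$ partition $E$.

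A middle edge $e$ meets two low edges $e'$ and $e''$, and it meets the antipodes of the other two. A shared prefix of $e$ with size in $T_e=T_e^-$ must then contain $A_{e'}\cup A_{e''}$ and no other letter. Hence $z\leq|T_e|=1$, which gives $N=4$ and $d=2$. The three sets $T_e$ at a vertex are disjoint nonempty subsets of $\{1,2,3\}$, so $\delta=2$ on every edge. By (ii) each letter comes first in some word, so the eight words have no common nonempty proper prefix.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivalence Classes}\label{S:Classes}

The previous section provides generators for $H_3(\Gamma_d(n))$. When $d=2$ we distinguish them by counting primitive cubes. Say that a face has \emph{type} $(L,S,R)$ if $S$ is its only block with more than one letter, and $L$ and $R$ are the sets of letters before and after $S$.

\begin{proposition}\label{P:cocycle}
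Let $d=2$, and let $(L,S,R)$ be a type with $|S|=4$. There is an integral $3$-cocycle $\phi_{L,S,R}$ on $\Gamma_2(n)$ such that, for each $3$-dimensional face $G$, the value $\phi_{L,S,R}(\Psi(G))$ is $\pm1$ if $G$ has type $(L,S,R)$, and is $0$ otherwise.
\end{proposition}

\begin{proof}
Let $F$ be the permutahedron of $S$. By Lemma \ref{L:nerve}(a), $H_3(I(F))\cong H_3(F,\partial F)\cong\Z$. The rule $\phi_S(\sigma)=[\bar\sigma]$ sends each cycle of $I(F)$ to its class, so it is a cocycle on $\Gamma_2(S)$. By Propositions \ref{P:move} and \ref{P:stuck}, it vanishes on all cubes that are not primitive.

Let $\sigma$ be a $3$-cube of $\Gamma_2(n)$ with $\sigma|_S$ primitive, and let $x\notin S$. By Property (2), $\{x\}$ is a block of $\spn e$ for each edge $e$ of $\sigma$. So the set of letters before $x$ is the same in all eight words. Its intersection with $S$ is a common prefix of the words of $\sigma|_S$, and so is empty or equal to $S$. Thus $x$ is either always before $S$ or always after $S$. Define $\phi_{L,S,R}(\sigma)=\phi_S(\sigma|_S)$ if $\sigma|_S$ is primitive and the letters before $S$ are those of $L$. On all other cubes let it be zero.

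Suppose that two facets of a $4$-cube $\tau$ have primitive restrictions to $S$. They contain words $u\sim v$, one in each. A letter that is before $S$ in one of these words and after $S$ in the other would force $\delta(u,v)\geq4$. So both facets have the same letters before $S$. Hence $\phi_{L,S,R}(\partial\tau)$ is either $0$ or $\phi_S(\partial(\tau|_S))$, which is also $0$.

If $G$ has type $(L,S,R)$, then $\Gamma_2(G)\cong\Gamma_2(S)$ and $\Psi(G)$ generates $H_3(I(G))$, so the value is $\pm1$. For any other $3$-dimensional face, $\phi_{L,S,R}$ vanishes on every cube of $\Gamma_2(G)$.
\end{proof}

\begin{theorem}\label{T:three}
Let $n\geq k\geq4$. Then $A_2^{n-k}(\Delta(B_n))=0$, and
$$A_3^{n-k}(\Delta(B_n))\cong\begin{cases}\pi_3(M_{n,5})&\text{if }k=4,\\ 0&\text{if }k\geq5.\end{cases}$$
\end{theorem}

\begin{proof}
Let $\Gamma=\Gamma_d(n)$. By Property (4), Proposition \ref{P:two} and the Hurewicz theorem, $A_2(\Gamma)=0$ and $A_3(\Gamma)\cong H_3(\Gamma)$.

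Let $F\notin\cP$, let $E$ be a block of $F$ of greatest size, and let $\sigma$ be a $3$-cube with $\spn\sigma=F$. If the conclusion of Proposition \ref{P:stuck} held, no edge of $\sigma$ could move a letter outside $E$. Then $\dim F=3$, and $F$ would be in $\cP$. So Proposition \ref{P:move} applies, and $[\bar\sigma]=0$. Thus $H_3(I(F))=0$ for all $F\notin\cP$, and
$$\Psi_*:H_3(\cP)\longrightarrow H_3(\Gamma)$$
is onto. If $d\geq3$, then $\cP$ contains the $4$-skeleton of the permutahedron, so $H_3(\Gamma)=0$.

Let $d=2$. Then $\cP$ and $\cP_{n,5}$ have the same $4$-skeleton, so $H_3(\cP)\cong H_3(M_{n,5})\cong\pi_3(M_{n,5})$. It remains to show that $\Psi_*$ is injective. Let $c$ be a cellular $3$-cycle such that $\Psi(c)$ is a boundary. Two $3$-dimensional faces of type $(L,S,R)$ that differ by exchanging neighboring letters of $L$, or of $R$, are the two ends of a $4$-dimensional prism in $\cP$. The other facets of that prism have no block of four letters. After adding boundaries, we may therefore assume that $c$ involves at most one face of each type. By Proposition \ref{P:cocycle}, the coefficient of each such face is zero. So $c$ is a cycle of $\cP_{n,4}\subseteq\cP$. It bounds there, because $H_3(M_{n,4})=0$ by Theorem \ref{T:BW}.
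\end{proof}

In particular $A_3(\Gamma_2(5))\cong\Z$. A face $G$ of type $(L,S,R)$ with $|S|=5$ therefore determines, up to sign, an element $\xi_G$ of $A_3^{n-4}(\Delta(B_n))$. These elements take the place of the hexagons of \cite{BS}.

\begin{corollary}
The elements $\xi_G$ generate $A_3^{n-4}(\Delta(B_n))$. We have $\xi_G=\pm\xi_{G'}$ if and only if $G$ and $G'$ have the same type, that is, they differ by a sequence of simple transpositions disjoint from the five positions of the block.
\end{corollary}

\begin{proof}
In homology, $\xi_G$ is the class of $\pm\Psi(\partial G)$. The faces $G$ are exactly the $4$-dimensional faces missing from $\cP$, so their boundaries generate $H_3(\cP)$. Exchanging neighboring letters of $L$ or of $R$ gives a map of $\Gamma_2(G)$ adjacent to its inclusion, so faces of equal type give equal elements up to sign. Conversely, the cocycles of Proposition \ref{P:cocycle} that are nonzero on $\xi_G$ are those of the ten types obtained by moving one letter of $S$ into $L$ or into $R$. These determine $(L,S,R)$.
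\end{proof}

\begin{corollary}
For $n\geq4$, the group $A_3^{n-4}(\Delta(B_n))$ is free abelian of rank
$$\sum_{i=5}^n\binom ni\binom{i-1}4=\frac{2^{n-7}}{3}\,(n^4-14n^3+83n^2-262n+384)-1.$$
\end{corollary}

\begin{proof}
Freeness and the sum come from Theorems \ref{T:BW} and \ref{T:three}. As polynomials in $i$ we have $\binom{i-1}4=\sum_{t=0}^4(-1)^t\binom it$, with value $1$ at $i=0$. So the sum equals $\sum_{t=0}^4(-1)^t\binom nt2^{n-t}-1$, which expands to the stated expression.
\end{proof}

For $n=4,5,6,7$ the ranks are $0,1,11,71$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large Boolean Lattices}\label{S:Large}

For $k\geq5$, every group computed so far is trivial. We now show that this cannot continue, because the permutahedron cannot be filled by cubes whose edges are too short. Let $J$ be the least positive integer with $J(J+1)>k(k-1)(k-2)$. Then $J<k^{3/2}$.

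\begin{theorem}\label{T:large}
For each $k\geq4$ there are integers $m$ and $i$, with $3\leq m\leq J-2$ and $k<i\leq J$, such that
$$\rank A_m^{n-k}(\Delta(B_n))\geq\binom ni\qquad\text{for all }n\geq k.$$
\end{theorem}

\begin{proof}
It suffices to find $j$ with $2\leq j\leq J$ and $\widetilde H_{j-2}(\Gamma_d(j);\Q)\neq0$. The rational Hurewicz theorem then gives $m\leq j-2$ with $\rank A_m(\Gamma_d(j))>0$. We have $m\geq3$ by Proposition \ref{P:two}, and in Lemma \ref{L:binom} some $c_i$ with $k<i\leq j$ is positive.

Suppose there is no such $j$, and use rational coefficients. For each nonempty $S\subseteq\{1,\dots,J\}$ we construct a chain $\psi_S$ of degree $|S|-1$ in $\Gamma_d(S)$, and we put
$$\Phi(D_1|\cdots|D_r)=\psi_{D_1}\times\dots\times\psi_{D_r}.$$
Here the product of cubes is formed by concatenating words, and a face is oriented as the product of the permutahedra of its blocks. For a single letter, $\psi_S$ is the only word. Given the chains for the proper subsets of $S$, the Leibniz rule shows that $\Phi$ is a chain map on the boundary of the permutahedron of $S$. It sends that boundary to a reduced cycle of degree $|S|-2$. By assumption this cycle is the boundary of a chain, which we take as $\psi_S$. In the end $\Phi$ is a chain map on the whole permutahedron $P$ on $J$ letters.

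Realize $P$ by placing the word $u$ at the point $p(u)\in\mathbb R^J$ whose $x$-coordinate is the position of $x$ in $u$, minus $(J+1)/2$. Then $|p(u)|^2=(J^3-J)/12$. Likewise, the vertices of a face with block sizes $b_1,\dots,b_r$ lie on a sphere of squared radius $\sum(b_t^3-b_t)/12$. This is at most $d(d+1)(d+2)/12$ when $\sum(b_t-1)\leq d$. Hence
\begin{equation}\label{E:edge}
|p(u)-p(v)|^2\leq \tfrac13\,d(d+1)(d+2)\qquad\text{if }u\sim v.
\end{equation}

Extend each cube $\sigma$ multilinearly to a singular cube $\hat\sigma$ in the convex set $\spn\sigma$. This operation commutes with boundaries. By induction on dimension, it takes $\Phi(G)$ to a fundamental cycle of $(G,\partial G)$ for every face $G$. A fundamental cycle of $(P,\partial P)$ cannot avoid the center of $P$. So $\hat\sigma(t)=0$ for some $(J-1)$-cube $\sigma$ and some $t\in[0,1]^{J-1}$.

Choose a random vertex $Y$ of $Q_{J-1}$ with independent coordinates and mean $t$. The vector $X=p(\sigma(Y))$ has mean $\hat\sigma(t)=0$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by the sum of its expected variances in each variable separately. Apply it to each coordinate of $X$ and use (\ref{E:edge}):
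$$\frac{J^3-J}{12}=\mathbb E|X|^2\leq\sum_{l=1}^{J-1}t_l(1-t_l)\,\frac{d(d+1)(d+2)}3\leq\frac{(J-1)\,d(d+1)(d+2)}{12}.$$
Thus $J(J+1)\leq k(k-1)(k-2)$, contrary to the choice of $J$.
\end{proof}

For $k=4$ we have $J=5$. By Theorem \ref{T:three}, the bounds on $m$ and $i$ are sharp in that case.

\medskip

\textbf{Conclusion.} The agreement between $A_1^{n-k}(\Delta(B_n))$ and $\pi_1(M_{n,k})$ does not extend to all degrees for any $k\geq4$. For $k=4$ and $k=5$ it fails for every $n\geq k$, by Theorem \ref{T:three}. For larger $k$ we have proved failure for $n=k$ and for infinitely many other $n$, but not for every $n$. We have not determined the groups $A_m^{n-k}(\Delta(B_n))$ with $n>k\geq4$ and $m\geq4$. In particular, for $k\geq5$ and large $n$, our results only place the first nontrivial degree between $4$ and $k^{3/2}$.

\end{document}
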